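\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\newtheorem{example}[theorem]{\indent\sc Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MW}{\mathrm{MW}}
\newcommand{\tors}{\operatorname{tors}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\ord}{\operatorname{ord}}
\title{\uppercase{Mordell-Weil torsion of genus two fibrations on rational surfaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
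We determine the torsion subgroups of the Mordell-Weil groups of all genus two fibrations on complex rational surfaces, with no assumption on the singular fibres. Exactly thirty-six groups occur. In particular, a point of order $n$ occurs if and only if $n\leq15$ or $n=17$, $20$ or $24$.
\end{abstract}

\section{Introduction}

The Mordell-Weil group of a rational elliptic surface is the quotient of the frame $E_8$ by the root lattice which the fibre components span. Oguiso and Shioda \cite{OS} used this to list all such groups. The torsion subgroup is one of nine groups, and a torsion section has order at most six (see also \cite{CP} and \cite{MP}).

Shioda \cite{Sh} extended the theory to higher genus. By a \emph{fibred rational surface of genus two} we mean a relatively minimal fibration $f:X\to\PP^1$ of curves of genus two on a smooth complex projective rational surface. Birationally, this is a pencil of plane curves of geometric genus two. Its Mordell-Weil group $\MW(f)$ is the group of $\C(t)$-points of the Jacobian of the generic fibre. The Picard number $\rho(X)$ is at most fourteen, and the frame for $\rho(X)=14$ is $D_{12}^+$ by Saito and Sakakibara \cite{SS}. With a view to a counterpart of \cite{OS}, Kitagawa \cite{Ki1} found the four remaining numerical types and described their lattices of maximal rank. He also studied fibrations with trivial Mordell-Weil group in \cite{Ki1} and \cite{Ki2}.

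What is known about torsion in genus two consists mainly of examples. Flynn \cite{Fl}, Lepr\'evost \cite{Le} and Ogawa \cite{Og} constructed families over $\Q(t)$ with points of order $11$, $13$, $15$, $17$, $19$, $21$ and $23$; see \cite{HLP} and \cite{BNSS} for later work. In this paper we give the complete list for rational surfaces. We write $[n_1,\ldots,n_k]$ for $\Z/n_1\Z\times\cdots\times\Z/n_k\Z$.

\begin{theorem}[cf.\ {\upshape Theorems~\ref{Upper} and \ref{Exist}}]\label{Main}
A finite abelian group is the torsion subgroup of $\MW(f)$ for some fibred rational surface $f$ of genus two if and only if it is one of the following thirty-six groups$:$
\begin{align*}
&[n]\quad (1\leq n\leq15),\quad [17],\quad [20],\quad [24],\\
&[2,2],\quad [2,4],\quad [2,6],\quad [2,8],\quad [2,10],\quad [3,3],\quad [3,6],\quad [3,9],\\
&[4,4],\quad [4,8],\quad [5,5],\quad [6,6],\\
&[2,2,2],\quad [2,2,4],\quad [2,2,6],\quad [3,3,3],\quad [2,2,2,2],\quad [2,2,2,4].
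\end{align*}
\end{theorem}

\begin{corollary}
The orders of torsion points in these Mordell-Weil groups are exactly $1,2,\ldots,15$, $17$, $20$ and $24$. The torsion subgroup has at most $36$ elements, and this bound is attained.
\end{corollary}

Thus Flynn's family for the order $11$, which is quadratic in the parameter and so has rational total space, has no such analogue for the orders $16$, $18$, $19$, $21$, $22$ and $23$. On the other hand, with $h=x^2+x+1$, the Jacobian of
\[
y^2=h\cdot\big((x-1)^2h\,t^2+2(x^3+1)t+h\big)
\]
has a $\C(t)$-point of order $24$. We do not determine which ranks or lattices go with each torsion group.

The proof runs as follows. The new feature in genus two is that some fibres contribute a vector of norm three in addition to roots. We call them split fibres. When $\rho(X)\leq13$, Horikawa's theory reduces the frame to $\Z^n$ with $n\leq8$ or to $E_8\oplus\Z^j$ with $j\leq2$. Lattice theory and an Euler number inequality then suffice. When $\rho(X)=14$ they do not: for instance, they allow a group of order $21$. Here we use the conic bundle $|K_X+F|$. It attaches a binary cubic to each split fibre, and a presentation of $\MW(f)$ can be read off from the zeros of these cubics and of their combinations. This excludes the spurious lattices, and it also produces most of the examples.

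\section{Preliminaries}

Let $f:X\to\PP^1$ be a fibred rational surface of genus two, $F$ a general fibre and $F_p$ the fibre over $p$. Put $\rho=\rho(X)$. We denote by $r$ the rank of $\MW(f)$ and by $G$ its torsion subgroup. As a finite subgroup of an abelian surface, $G$ is generated by at most four elements.

Since $K_X.F=2$ and $K_X.D\equiv D^2\pmod2$ for all $D$, the class $F$ is primitive in $\mathrm{NS}(X)$. Hence $L=F^\perp/\Z F$, with the negative of the intersection form, is a positive definite unimodular lattice of rank $\rho-2$. The \emph{norm} of a vector is its self-pairing, and a \emph{root} is a vector of norm two. Let $T_p\subset L$ be spanned by the $n_p$ components of $F_p$. It has rank $n_p-1$. Let $T$ be the sum of the mutually orthogonal lattices $T_p$. The Brauer group of $\C(t)$ is trivial, so restriction to the generic fibre gives
\begin{equation}
\MW(f)\simeq L/T
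\end{equation}
(cf.\ \cite{Sh}). This does not require a section of $f$; see Remark~\ref{NoSection}.

We call $F_p$ \emph{split} if it has a component $\Theta$ with $K_X.\Theta=1$ and $T_p$ has no vector of norm one. Let $s$ be the number of split fibres.

\begin{lemma}\label{Fibre}
If $F_p$ is split, then all of its components are smooth and rational, and $T_p$ is spanned by the $(-2)$-curves and any one $(-3)$-curve in $F_p$. Otherwise $T_p$ is the orthogonal sum of a lattice $\Z^m$ and a root lattice.
\end{lemma}
\begin{proof}
We have $K_X.\Theta\geq0$ for every component $\Theta$, with equality exactly for $(-2)$-curves. A component of multiplicity one may be omitted from the generators of $T_p$. If some $K_X.\Theta$ equals two, then $T_p$ is therefore a root lattice. If not, there are either two simple components or one double component with $K_X.\Theta=1$, and $T_p$ is spanned by any one of them and the $(-2)$-curves. Such a $\Theta$ has $\Theta^2=-1$, or is a smooth rational curve with $\Theta^2=-3$. This proves the first statement.

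Suppose that $T_p$ has vectors of norm one. They span an orthogonal summand $\Z^m$. Using reflections in the $(-2)$-curves, we find such a vector $D$ which meets every $(-2)$-curve of $F_p$ non-negatively. Since $D.F=0$ and $D\neq0$, we have $D.\Theta\neq0$ for some $\Theta$ with $K_X.\Theta=1$. The projections of this $\Theta$ and of the $(-2)$-curves to the complement of $\Z^m$ have norm at most two. So each of them is zero or a root.
\end{proof}

\begin{lemma}\label{Euler}
We have $2s\leq8+r$.
\end{lemma}
\begin{proof}
The Euler number of $F_p$ is $1-b_1(F_p)+n_p$. Hence
\[
\rho+6=e(X)+4=\sum_p\big(e(F_p)+2\big)=\rk T+\sum_p\big(4-b_1(F_p)\big),
\]
and $\rk T=\rho-2-r$. We always have $b_1(F_p)\leq4$, and $b_1(F_p)\leq2$ if all components are rational.
\end{proof}

\begin{lemma}\label{NormOne}
$T$ contains $14-\rho$ mutually orthogonal vectors of norm one.
\end{lemma}
\begin{proof}
We use two results of Horikawa. By \cite{Ho77}, each fibre has an index $H_p\geq0$, and
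\[
\sum_pH_p=K_{X/\PP^1}^2-2\deg f_*\omega_{X/\PP^1}=(18-\rho)-4.
\]
By \cite{Ho88}, finitely many successive deformations split the germ at $F_p$ into stable fibres with one node, exactly $H_p$ of which are unions of two elliptic curves (see also \cite{AA} and \cite[\S1]{En}). These deformations preserve the oriented diffeomorphism type of a tubular neighbourhood of $F_p$, whose second homology is spanned by the components of $F_p$. Take one elliptic curve from each of the $H_p$ fibres. Their classes are mutually orthogonal and have self-intersection $-1$.
\end{proof}

\begin{proposition}\label{Frame}
We have $\MW(f)\simeq L'/T'$, where $L'=D_{12}^+$ if $\rho=14$, and $L'$ is $\Z^n$ with $n\leq8$ or $E_8\oplus\Z^j$ with $j\leq2$ if $\rho\leq13$. Here
\[
T'=R+\Z v_1+\cdots+\Z v_s,
\]
$R$ is a root lattice, the $v_j$ are mutually orthogonal vectors of norm three, and
\begin{itemize}
\item[$(*)$] each irreducible component of $R$ is orthogonal to all but at most one of the $v_j$.
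\end{itemize}
\end{proposition}
\begin{proof}
Let $L'$ and $T'$ be the orthogonal complements, in $L$ and in $T$, of the norm one vectors of $T$. The description of $T'$ follows from Lemma~\ref{Fibre}. For $\rho=14$ we have $L=D_{12}^+$ by \cite{SS} and \cite[\S2]{Ki2}. In general $\rk L'\leq2\rho-16$ by Lemma~\ref{NormOne}. A positive definite unimodular lattice of rank at most ten is $\Z^n$ or $E_8\oplus\Z^j$ \cite[Chapter~16]{CS}. This settles $\rho\leq12$. If $\rho=13$, then $X$ is a blow-up of $\PP^2$ with $F=6\ell-2\sum_{i=1}^8e_i-\sum_{i=9}^{12}e_i$ by \cite[Theorem~3.1]{Ki1}. The classes in $\langle\ell,e_1,\ldots,e_8\rangle$ orthogonal to $F$ give a summand $E_8$ of $L$, and hence of $L'$.
\end{proof}

We recall the shape of a root sublattice $R$ of $\Z^n$. The coordinates are partitioned into \emph{blocks}. After changes of sign, the part of $R$ on a block of size $m$ is either $A_{m-1}$ $(m\geq1)$, the vectors with sum zero, or $D_m$ $(m\geq2)$, the vectors with even sum. We speak of $A$-blocks and $D$-blocks. The lattice $D_m$ is irreducible except that $D_2=A_1\oplus A_1$. If there are $k$ $A$-blocks and $d$ $D$-blocks, then summation over blocks gives $\Z^n/R\simeq\Z^k\oplus(\Z/2\Z)^d$.

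\section{Torsion subgroups}

Call a group \emph{admissible} if it is listed in Theorem~\ref{Main}. Subgroups and quotients of admissible groups are admissible. So are all abelian groups of order at most $15$ or of order $17$ or $20$, and all non-cyclic abelian groups of order $16$ or $27$.

\begin{theorem}\label{Upper}
For every fibred rational surface of genus two, $G$ is admissible. If $\rho\leq13$, then $G\neq[4,8]$.
\end{theorem}

\subsection{Proof of Theorem~\ref{Upper} for $\rho\leq13$}

In this subsection $e_1,e_2,\ldots$ denotes the standard basis of $\Z^n$ or $\Z^j$.

\begin{lemma}
Theorem~$\ref{Upper}$ holds if $L'=\Z^n$ with $n\leq8$.
\end{lemma}
\begin{proof}
Link two coordinates if they lie in one block of $R$ or in the support of one $v_j$, and call the resulting connected classes \emph{clusters}. Then $L'/T'$ is a direct sum over the clusters. We claim that for each cluster one of the following holds:
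\begin{itemize}
\item[(a)] its torsion is a product of groups $[m_i]$ with $2\leq m_i\leq5$, and $\sum\min(m_i,4)$ is at most the rank of $T'$ on the cluster;
\item[(b)] it consists of four coordinates and carries four of the $v_j$, and its torsion is $[3,3]$.
\end{itemize}

A cluster with no $v_j$ contributes $\Z$ or $[2]$. Suppose that it carries exactly one. If it is a single block, the torsion is trivial or $[3]$. If it has two blocks, the torsion is trivial, $[2]$ or $(\Z\oplus\Z/2\Z)/\langle(2,1)\rangle=[4]$. If it has three, the torsion is an elementary $2$-group whose rank is at most the number of $D$-blocks. In each case (a) holds.

Suppose that the cluster carries at least two $v_j$. By $(*)$, no block meets two disjoint supports. So two supports meet, and we may assume
\[
v_1=e_1+e_2+e_3,\qquad v_2=e_1-e_2+e_4.
\]
By orthogonality, any further $v_j$ in the cluster is $\pm(e_1-e_3-e_4)$ or $\pm(e_2-e_3+e_4)$. By $(*)$, a root of $R$ which involves one of $e_1,\ldots,e_4$ is, up to sign, in one of the rows
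\begin{align*}
&e_1-e_2,\quad e_1-e_3,\quad e_2-e_3,\quad e_4\pm e_i\quad(i>4),\\
&e_1+e_2,\quad e_1-e_4,\quad e_2+e_4,\quad e_3\pm e_i\quad(i>4).
\end{align*}
None of these is orthogonal to both $v_1$ and $v_2$, and roots of $R$ from different rows must be orthogonal. If the cluster carries three or four $v_j$, this applies to every pair of them, so there are no roots. The quotient is then $\Z\oplus[3]$ or $[3,3]$.

If it carries two, the quotient is generated by $e_1$ and $e_2$. Suppose that $R$ contains one of $e_1-e_3$, $e_2-e_3$, $e_1-e_4$, $e_2+e_4$; by symmetry, say $e_1-e_3$. Then $e_2=-2e_1$ in the quotient. The only possible further relations are $3e_1=0$ (from $e_1-e_2$ or $e_2-e_3$), $5e_1=0$ (from $e_2+e_4$) and $6e_1=0$ (from a $D$-block containing $e_4$, which needs a fifth coordinate). Otherwise the only possible relations are $e_3=0$ or $2e_3=0$, and $e_4=0$ or $2e_4=0$, where each doubled relation needs a further coordinate. The torsion is then trivial, $[2]$, $[4]$ or $[2,4]$, the last with rank at least six. This proves the claim.

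If every cluster satisfies (a), then $G$ embeds in $[2,2,2,2]$, in $[2,3,3]$, in $[2,2,m]$ or in $[m,m']$, where $m,m'\in\{3,4,5\}$. Suppose that some cluster satisfies (b). If $s=4$, the other clusters contribute at most $[2,2]$. If $s\geq5$, then $r\geq2$ by Lemma~\ref{Euler}, so $T'$ has rank at most two on the other clusters, and they contribute at most $[2]$. Thus $G$ embeds in $[6,6]$.
\end{proof}

We need the following consequences of the classification of root sublattices $R\subset E_8$ (\cite{BdS}; cf.\ \cite{OS}). The group $\tors(E_8/R)$ embeds in one of
\begin{equation}\label{RootList}
[5],\quad[6],\quad[3,3],\quad[2,4],\quad[2,2,2,2].
\end{equation}
If $R$ has an irreducible component $\Lambda$ as below, it embeds in the group shown:
\begin{equation}\label{RootTable}
\begin{array}{c|cccccc}
\Lambda&E_8&E_7,\ D_7,\ D_8&E_6&D_6&D_5&D_4\\\hline
&[1]&[2]&[3]&[2,2]&[4]&[2,2,2]
\end{array}
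\end{equation}
For $\Lambda=D_5$ it equals $[4]$ only if $R=D_5\oplus A_3$. The sublattices $A_2\oplus A_2$ and $A_2\oplus D_4$ are primitive. Finally, $|\tors(E_6/R)|\leq3$ for every root lattice $R\subset E_6$.

\begin{lemma}
Theorem~$\ref{Upper}$ holds if $L'=E_8\oplus\Z^j$ with $j\leq2$.
\end{lemma}
\begin{proof}
Up to sign, each vector of norm three is $\alpha+e_i$ with $\alpha$ a root of $E_8$.

First suppose that $R\not\subset E_8$. Then $R$ contains one of $e_1\pm e_2$, and $s\leq1$ by $(*)$. Put $R_1=R\cap E_8$. If $s=0$, then $G$ embeds in $\tors(E_8/R_1)\times[2]$. If $s=1$, then $L'/T'$ is $E_8/R_1$ or $E_8/(R_1+2\Z\alpha)$. In all cases, the quotient of $G$ by a subgroup of order at most two embeds in a group in \eqref{RootList}. As $G$ has at most four generators, it has order at most $12$, or is non-cyclic of order $16$, or is $[3,6]$ or $[2,2,2,4]$.

Now let $R\subset E_8$. Eliminating those $e_i$ which occur in some $v_j$, we find $G=\tors(E_8/S)$. Here $S$ is spanned by $R$ and the differences $\alpha-\beta$, for all pairs $\alpha+e_i$, $\beta+e_i$ among the $v_j$. The two roots of such a pair have product $-1$. Fix an index $i$ for which a pair exists. We attach to it a diagram with marked vertices.

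If there are three such roots $\alpha,\beta,\gamma$, then their sum is zero, and by $(*)$ they are orthogonal to $R$. They form the diagram $\widetilde A_2$, and we mark all of its vertices. If there are just two, take $\alpha$, $\beta$ and the simple roots of those components of $R$ which are not orthogonal to them. By $(*)$ we can choose the simple roots so that all products of distinct vertices are non-positive. We obtain a connected finite or affine Dynkin diagram in which the edge $\alpha\beta$ is a bridge. So it is a tree, and we mark $\alpha$ and $\beta$.

Let $\Lambda_i$ be the span of the diagram. It is orthogonal to the other diagram, if there is one, and to the remaining components of $R$. Let $N_i$ be the quotient of $\Lambda_i$ by the unmarked vertices and the differences of the marked ones. If the diagram is finite, then $N_i\simeq\Z$, so $G$ embeds in $\tors(E_8/(S+\Lambda_i))$. We may then absorb $\Lambda_i$ into $R$ and forget this diagram. If no diagram is left, we are done by \eqref{RootList}.

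For an affine diagram, $N_i$ is cyclic, and its order is the sum of the coefficients of the marked vertices in the null vector. Thus
\[
\begin{array}{c|cccccc}
&\widetilde A_2&\widetilde D_4&\widetilde D_n\ (n\geq5)&\widetilde E_6&\widetilde E_7&\widetilde E_8\\\hline
|N_i|&3&3&\leq4&\leq5&\leq7&\leq11
\end{array}
\]
The lattice $R^+=R+\sum\Lambda_i$ is a root lattice having the $\Lambda_i$ as components, and there is an exact sequence
\[
0\to\textstyle\bigoplus N_i\to G\to\tors(E_8/R^+)\to0.
\]

Suppose that there is one affine diagram. We use \eqref{RootTable}. For $\widetilde E_n$ we get $|G|\leq15$, and for $\widetilde D_4$ we get $G\subset[2,2,6]$. For $\widetilde D_n$ with $n\geq5$ we get $|G|\leq16$, and $G=[16]$ would require $R^+=D_5\oplus A_3$ with the middle edge of $\widetilde D_5$ marked. But then $G$ contains $\tors(E_8/R)$ with $R=A_1^4\oplus A_3$. This group is not cyclic, because the discriminant group of $R$ needs five generators while that of its primitive closure, which has corank one, is cyclic. For $\widetilde A_2$ we have $S=3A_2^*\oplus R$ with $R\subset E_6$. Projection maps $G$ to $A_2^*/3A_2^*=[3,3]$ with kernel $\tors(E_6/R)$. So $G$ embeds in $[3,6]$, $[3,9]$ or $[3,3,3]$.

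Suppose that there are two affine diagrams; then $r=8-\rk R^+$. If both are $\widetilde D_4$, then $G=[6,6]$. Otherwise, since $\Lambda_1\oplus\Lambda_2$ has rank at most eight, one of them is $\widetilde A_2$. If the other is not $\widetilde A_2$, then $s=5$ and Lemma~\ref{Euler} gives $R^+=A_2\oplus D_4$. If both are $\widetilde A_2$, then $s=6$ and it gives $R^+=A_2\oplus A_2$. In both cases $G=[3,3]$.
\end{proof}

\subsection{Proof of Theorem~\ref{Upper} for $\rho=14$}

We recall the following from \cite[\S2]{Ki2}. The surface $X$ is the minimal resolution of a double cover
\begin{equation}\label{Cover}
y^2=q(x,t)=q_2(x)t^2+2q_1(x)t+q_0(x)
\end{equation}
of $\PP^1\times\PP^1$, where $q$ is a reduced form of bidegree $(6,2)$. Conversely, every such $q$ gives a fibred rational surface of genus two with $\rho=14$. We regard polynomials in $x$ as binary forms. The function $x$ defines a ruling with fibre class $\Gamma=K_X+F$. Its singular fibres lie over the zeros $x_0$ of $\Delta=q_1^2-q_0q_2$, and their $(-2)$-curves are exactly the $(-2)$-curves in the fibres of $f$. If $q(x_0,t)\not\equiv0$, the singular fibre is a chain $Z_0+\cdots+Z_n$ with $(-1)$-curves at its ends, where $n=\ord_{x_0}\Delta$. If $q(x_0,t)\equiv0$, it consists of a double $(-1)$-curve and a configuration $D_n$.

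Contract $X$ to a relatively minimal model of the ruling, with total exceptional curves $E_1,\ldots,E_{12}$. On a chain we take these to be $Z_i+\cdots+Z_n$ for $1\leq i\leq n$. The coordinates $D.E_i-\frac12D.\Gamma$ identify $L$ with $D_{12}^+$, the union of $D_{12}$ and a coset of half-integral vectors. This lattice has minimal norm two, and its vectors of norm three have all coordinates $\pm\frac12$. The blocks of $R$ correspond to the zeros of $\Delta$: chains give $A$-blocks, and the other singular fibres give $D$-blocks. As before, their numbers are $k$ and $d$. We have
\[
D_{12}/R\simeq W:=\{w\in\Z^k\oplus(\Z/2\Z)^d\mid\text{the sum of the coordinates of $w$ is even}\}.
\]
A fibre $t=t_j$ is split if and only if it contains a section of the ruling, that is, $q(x,t_j)=P_j^2$ for a cubic $P_j$, possibly zero. We take for $v_j$ the section $t=t_j$, $y=P_j$. If $s\geq1$, then $L=D_{12}+\Z v_1$, and so
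\begin{equation}\label{Pres}
\MW(f)\simeq W\big/\big\{\textstyle\sum c_jv_j\ \big|\ c_j\in\Z,\ \sum c_j\text{ even}\big\}.
\end{equation}

\begin{lemma}\label{Pair}
Assume that $s\geq2$, and move $t_1$, $t_2$ to $\infty$, $0$. Write $q=P_1^2t^2+2q_1t+P_2^2$, so that $v_1$ and $v_2$ are given by $y/t=P_1$ and $y=P_2$. Put $U=q_1-P_1P_2$ and $V=q_1+P_1P_2$, so that $\Delta=UV$.
\begin{itemize}
\item[$(1)$] Every $D$-block has size two, and $v_1$, $v_2$ agree in exactly one of its coordinates. If $s\geq3$, there is no $D$-block.
\item[$(2)$] On the $A$-block at $x_0$, the vectors $v_1$, $v_2$ agree in $\ord_{x_0}U$ coordinates and differ in $\ord_{x_0}V$ coordinates. At most one of $P_1$, $P_2$ vanishes at $x_0$, and $v_j$ is constant on the block if and only if $P_j(x_0)\neq0$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) Each $v_j$ is orthogonal to exactly one of the two components of any $D_2$. Now apply $(*)$.

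(2) If $P_1(x_0)=P_2(x_0)=\Delta(x_0)=0$, then $q(x_0,t)\equiv0$, which is excluded. By symmetry, let $P_1(x_0)\neq0$. Put $z=P_1^2t+q_1-P_1y$ and $z'=P_1^2t+q_1+P_1y$. Near $x_0$, equation \eqref{Cover} becomes $zz'=\Delta$. Number the chain so that $Z_0$ is the line $z=0$. A section along which $(z,z')$ has orders $(n-i,i)$ meets $Z_i$. Now $v_1$ meets $Z_0$ at infinity, and $(z,z')=(U,V)$ along $v_2$. Hence $v_1$ is constant on the block, and $v_2$ differs from it in $\ord_{x_0}V$ places. Finally, $U$ and $V$ both vanish at $x_0$ if and only if $P_2$ does.
\end{proof}

Let $s=2$. For the $A$-block at $x_i$ put $a_i=\ord_{x_i}U$ and $b_i=\ord_{x_i}V$. Put $\epsilon_i=-1$ if $P_1(x_i)=0$, and $\epsilon_i=1$ otherwise. Compute the block sums of $v_1+v_2$ and $v_1-v_2$ by Lemma~\ref{Pair}. After changing signs of coordinates, \eqref{Pres} becomes
\begin{equation}\label{Two}
\MW(f)\simeq W\big/\big\langle(a_1,\ldots,a_k;1,\ldots,1),\ (\epsilon_1b_1,\ldots,\epsilon_kb_k;1,\ldots,1)\big\rangle,
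\end{equation}
where $\sum a_i=\sum b_i=6-d$. We call $(a_i,\epsilon_ib_i)$ a \emph{column}, and call it \emph{mixed} if $a_ib_i\neq0$.

\begin{lemma}
$G$ is admissible if $s\leq1$, or if $s=2$ and $P_1P_2=0$.
\end{lemma}
\begin{proof}
Let $E\subset G$ be the image of $W\cap(\Z/2\Z)^d$. If $E$ has index at most two, then $G$ embeds in $[2,2,2,4]$, since it has at most four generators. This covers $s=0$.

In the other cases $\MW(f)=W/\Z w$. For $s=1$ the vector $w$ is the image of $2v_1$. For $s=2$ we have $U=V$, and the two vectors in \eqref{Two} agree up to sign. Let $n$ be the greatest common divisor of the $\Z$-coordinates of $w$. If $n=0$, then $G=E$. Otherwise $E\simeq(\Z/2\Z)^{\max(d-1,0)}$, and $G/E$ is cyclic of order dividing $n$. So we may assume $n\geq3$.

We have $n\leq12-2d$, whence $d\leq4$. If $d\leq1$, then $|G|\leq12$. Let $d\geq2$. If $n=12-2d$, then $s=k=1$ and all $D$-blocks have size two. So $w=(\pm n;0,\ldots,0)$, and $G$ is $[2,8]$, $[2,2,6]$ or $[2,2,2,4]$. Suppose $n<12-2d$. For $d=2$ we have $|G|\leq14$. For $d=3$, the group $G$ is non-cyclic of order at most $16$, or is $[2,10]$. For $d=4$ it embeds in $[2,2,6]$.
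\end{proof}

\begin{lemma}\label{STwo}
$G$ is admissible if $s=2$ and $P_1P_2\neq0$.
\end{lemma}
\begin{proof}
Both cubics vanish at the $d$ points carrying $D$-blocks, and $2P_1P_2=V-U$. Hence
\begin{equation}\label{Constraint}
\sum_{\epsilon_i=1}\min(a_i,b_i)\leq3-d,\qquad\sum_{\epsilon_i=-1}\min(a_i,b_i)\leq3-d.
\end{equation}
In particular $d\leq3$. Put $m=6-d$. If $d\geq1$, we identify $W$ with $\Z^k\oplus(\Z/2\Z)^{d-1}$ by dropping the last coordinate. If moreover no column is mixed, then \eqref{Two} gives
\begin{equation}\label{Unmixed}
G=\langle u,u',z_1,\ldots,z_{d-1}\mid nu=n'u'=\textstyle\sum z_i,\ 2z_i=0\rangle,
\end{equation}
where $n=\gcd(a_i)$ and $n'=\gcd(b_i)$ divide $m$. For $d=3$ no column is mixed, and so $G\subset[6,6]$.

Let $d\leq2$. Adding two $\Z$-coordinates merges two columns. This is injective on $G$ as long as the columns still have rank two. The sign of an unmixed column can be changed freely. If both signs occur among the mixed columns, merge all columns of equal sign. Otherwise make all signs positive; by \eqref{Constraint} some $a_i\neq b_i$, and we merge all columns but this one. Thus $G$ embeds in the finite group $G'$ defined by \eqref{Two} for two columns $(a,b)$ and $(m-a,\pm(m-b))$, where $0\leq a,b\leq m$. Its order is $2^{d-1}$ times the absolute value of the determinant:
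\[
\begin{array}{c|ccc}
&d=0&d=1&d=2\\\hline
+&3|a-b|&5|a-b|&8|a-b|\\
-&9-(a-3)(b-3)&\frac12\big(25-(2a-5)(2b-5)\big)&16-4(a-2)(b-2)
\end{array}
\]
For $\{a,b\}=\{0,m\}$, the group $G'$ is $[3,6]$, $[5,5]$ or $[4,8]$. The other orders exceeding $15$ are $17$ and $20$ for $d=1$, and $16$, $20$ and $24$ for $d=2$. The order $24$ requires $a\not\equiv b\pmod2$. Then the two relations are independent modulo two, and $G'=[24]$.

It remains to exclude $G=[16]$ for $d=2$. In that case the $2\times2$ minors of the original columns have greatest common divisor $8$. If $k=2$, then \eqref{Constraint} allows us to take opposite signs and gives $(a-2)(b-2)<0$, so $|G|\geq20$. If $k\geq3$, then at least two minors are non-zero. The sum of the absolute values of all minors is at most $16-\sum a_ib_i$. Hence no column is mixed, and \eqref{Unmixed} gives $G=[2,8]$.
\end{proof}

From now on let $s\geq3$, so that $d=0$, and take all $t_j$ finite. The \emph{pattern} of one of the twelve coordinates is the vector in $\{\pm\frac12\}^s$ formed by the entries of $v_1,\ldots,v_s$ there. By Lemma~\ref{Pair}, the patterns in one block agree outside at most one position. Let $w_i$ be the sum of the patterns in the $i$-th block. By \eqref{Pres}, $\MW(f)$ is the cokernel of a map $D_s\to D_k$. Passing to the transpose, we get
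\begin{equation}\label{Dual}
G\simeq\tors M,\qquad M=D_s^*\big/\big\langle w_1,\ldots,w_k,\ \tfrac12\textstyle\sum w_i\big\rangle.
\end{equation}
The signs of the $w_i$ do not matter here.

At a zero $x_0$ of $\Delta$ we have $q(x_0,t)=l(t)^2$ with $l\neq0$ and $\deg l\leq1$. The ends of the chain are the lines $y=\pm l(t)$. If $P_j(x_0)\neq0$, the constant value of $v_j$ on the block tells which of them the section meets. If $P_j(x_0)=0$, both values occur. Therefore, for $\varepsilon\in\{\pm1\}^s$:
\begin{itemize}
\item[$(**)$] a point $x_0$ carries a block containing the pattern $\pm\varepsilon/2$ if and only if the numbers $\varepsilon_jP_j(x_0)$ are the values at the $t_j$ of a polynomial of degree at most one.
\end{itemize}
We put $\lambda_j=\prod_{i\neq j}(t_j-t_i)^{-1}$.

\begin{lemma}\label{SThree}
$G$ is admissible if $s=3$.
\end{lemma}
\begin{proof}
Let $\sigma_1,\ldots,\sigma_4$ be the patterns $\varepsilon/2$ with $\varepsilon_1\varepsilon_2\varepsilon_3=1$. They generate $D_3^*$, with the single relation $\sum\sigma_i=0$. Since the $v_j$ are orthogonal, each $\pm\sigma_i$ is the pattern of three coordinates. To $\sigma_i=\varepsilon/2$ attach the cubic $U_i=\sum_j\varepsilon_j\lambda_jP_j$. Then $\sum U_i=0$. By $(**)$, the zeros of $U_i$ are the points whose blocks contain $\pm\sigma_i$.

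Each block gives a relation $a\sigma_i=b\sigma_j$ with $i\neq j$, or $a\sigma_i=0$. We draw a graph on the vertices $1,2,3,4$. In the first case it has an edge from $i$ to $j$ whose ends are labelled $a$ and $b$. In the second case it has a \emph{loose end} at $i$ labelled $a$. The labels at each vertex add up to three. Call a vertex \emph{heavy} if it has only one end, and \emph{light} otherwise. A light vertex has an end labelled $1$, and all of its labels are at most $2$.

\emph{Case $1$: some vertex, say $4$, lies on every edge.} With suitable signs,
\[
\textstyle\sum w_i=3(\sigma_1+\sigma_2+\sigma_3)-3\sigma_4=-6\sigma_4.
\]
So $3\sigma_4=0$ in $M$, and $M/\langle\sigma_4\rangle$ is a quotient of $[3,3]$. Thus $M$ has order dividing $27$ and exponent dividing $9$, and it is admissible. We exclude Case 1 in what follows.

\emph{Case $2$: two heavy vertices, say $1$ and $2$, are joined.} Then $3$ and $4$ are joined as well. Summing relations gives $3\sigma_1=3\sigma_2$ and $3\sigma_3=3\sigma_4$. These two relations define the group $\Z\sigma_3\oplus[3,6]$. With $\tau=\sigma_4-\sigma_3$, any other block relation reads $(a-b)\sigma_3\in\langle\tau\rangle$, where $|a-b|\leq2$ and $3\tau=0$. Hence $\tors M$ is a quotient of $[6,6]$.

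In the remaining cases no two heavy vertices are joined, so there are at most two of them.

\emph{Case $3$: exactly $1$ and $2$ are heavy.} We may assume that $1$ is joined to $3$, and $2$ to $4$. The group $M/\langle\sigma_3,\sigma_4\rangle$ has order at most three. If $3$ and $4$ are not joined, both have loose ends. In this case, and also if they are joined and one of them has a loose end, $\langle\sigma_3,\sigma_4\rangle$ has order at most four, so $|M|\leq12$. If two edges join them, all labels at $3$ and $4$ are $1$. Then $\sigma_3=\sigma_4=3\sigma_1=3\sigma_2$ and $\sigma_2=-7\sigma_1$, so $M$ is a quotient of $[24]$.

The only graph left is the path $1,3,4,2$ without loose ends. We show that it does not occur. There would be distinct linear forms $l_1$, $l_2$ and $l_3=l_1+l_2$, non-zero constants $c_i$ and $a,b\in\{1,2\}$ with
\[
U_1=c_1l_1^3,\quad U_2=c_2l_2^3,\quad U_3=c_3l_1^al_3^{3-a},\quad U_4=c_4l_2^bl_3^{3-b}.
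\]
As $l_3$ divides $U_1+U_2$, we may take $c_1=c_2=-1$. Then
\[
l_1^2-l_1l_2+l_2^2=c_3l_1^al_3^{2-a}+c_4l_2^bl_3^{2-b}.
\]
This forces $c_3=c_4=1$ and $(2-a)+(2-b)=-1$, a contradiction.

\emph{Case $4$: only $1$ is heavy.} We may assume that $1$ is joined to neither $3$ nor $4$. Then $3$ and $4$ are joined. The group $M$ is generated by $\sigma_2,\sigma_3,\sigma_4$, and the relation at the vertex $1$ reads
\begin{equation}\label{Heavy}
(3+A)\sigma_2+3\sigma_3+3\sigma_4=0,
\end{equation}
where $A$ is the label at $2$ of the edge from $1$, or $A=0$ if there is none.

Suppose that $2$ is not joined to one of $3$ and $4$, say to $4$. An end at $4$ labelled $1$ gives $\sigma_4=b\sigma_3$ with $0\leq b\leq2$. The sum of all relations at $4$ is $3\sigma_4=B\sigma_3$ with $\max(1,b)\leq B\leq3$. If $3b\neq B$, then $\sigma_3$ has order at most four. Some end at $2$ does not lead to $1$, so $|M|\leq8$. If $3b=B$, then $\sigma_3=\sigma_4$ and all ends at $3$ lead to $4$. So $2$ has a loose end, and \eqref{Heavy} gives $|M|\leq12$.

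Otherwise choose a triangle on $2,3,4$. The determinant of its three relations is a difference of two products of three labels. If it is non-zero, then $|M|\leq7$. Suppose that it is zero. At each vertex the two labels of the triangle are $\{1,1\}$ or $\{1,2\}$, so they are $\{1,1\}$ at some vertex. We may assume that this vertex is $2$, which is automatic if $A>0$. Then the relations are $\sigma_2=a\sigma_3=a\sigma_4$ and $c\sigma_3=c\sigma_4$, where $a=1$ or $c=1$. So $\sigma_3=\sigma_4$. As $A\leq1$, \eqref{Heavy} gives $|M|\leq4a+6\leq14$.

\emph{Case $5$: all vertices are light.} Choose an end labelled $1$ at each vertex $i$. It gives $\sigma_i=0$, or $\sigma_i=b\sigma_j$ with $b\leq2$; in the latter case draw an arrow from $i$ to $j$. If the arrows form at most one cycle, then $M$ is trivial or is generated by the element $\sigma$ at a vertex of the cycle. The $\sigma_i$ are non-negative multiples of $\sigma$, with coefficients at most $1,2,4,8$ in some order. So $\sum\sigma_i=0$ gives $|M|\leq15$.

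Otherwise there are two cycles, say on $\{1,2\}$ and $\{3,4\}$. Either $\sigma_1=\sigma_2$, or $\sigma_1=2\sigma_2$ and $\sigma_2=2\sigma_1$; likewise for the other pair. If the second alternative holds for some pair, then $|M|\leq9$. If not, $M$ is a quotient of $\Z\sigma_1\oplus\langle\tau\rangle$, where $\tau=\sigma_1+\sigma_3$ and $2\tau=0$. Every block relation reads $n\sigma_1\in\langle\tau\rangle$ with $|n|\leq4$. Hence $|\tors M|\leq8$.
\end{proof}

\begin{lemma}\label{SFour}
$G$ is admissible if $s=4$.
\end{lemma}
\begin{proof}
Up to sign there are eight patterns $\varepsilon/2$. They form two orthonormal bases, according to the sign of $\prod\varepsilon_j$. Consider the number of coordinates with a given pattern as a function on $\{\pm1\}^4/\pm1$. It is orthogonal to the six characters $\varepsilon_i\varepsilon_j$, so it is constant on each basis. Its two values are $(3,0)$ or $(2,1)$.

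Call a pattern \emph{concentrated} if it occurs in exactly one block. We claim that at most two patterns of the more frequent basis are concentrated. The $P_j$ have no common zero, and they define a map of degree three from $\PP^1$ to the smooth quadric $\sum\lambda_jz_j^2=0$. (This is the first of the surfaces in B\"uchi's problem on square values of a quadratic polynomial; cf.\ \cite{Vo}.) The conditions in $(**)$ define eight distinct lines on the quadric. Two of them meet if the patterns differ in one place. So the two bases give lines of the two rulings. Projecting, we obtain two maps $\PP^1\to\PP^1$ whose degrees add up to three, and the points carrying a given pattern form a fibre of the corresponding map. The map for the less frequent basis omits four values in the case $(3,0)$, and it has four one-point fibres in the case $(2,1)$. So its degree is $0$ or $1$. The other map has degree at least two, and hence at most two one-point fibres. This proves the claim.

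In the case $(3,0)$, each block contains a single pattern. Let $\xi_1,\ldots,\xi_4$ be the patterns. In $M$ we have $3\xi_i=0$, and $\xi_i=0$ unless $\xi_i$ is concentrated. Also $3\cdot\frac12\sum\xi_i=0$. So $M$ is a quotient of $[3,3]$.

In the case $(2,1)$, let $\xi_1,\ldots,\xi_4$ be the patterns occurring once. The \emph{double} patterns have the form $\eta=\frac12\sum\pm\xi_i$, and $D_4^*$ is generated by the $\xi_i$ and any one $\eta$. A block containing $\eta$ gives the relation $a\eta=0$ or $a\eta\pm\xi_i=0$, where $\xi_i$ has the same sign as in $\eta$. If $\eta$ is not concentrated, then either $\eta=0$ in $M$, or both of its blocks contain some $\xi_i$. In the latter case we call $\eta$ \emph{tied}. For any double pattern $\eta''$, the sum of its relations is
\begin{equation}\label{Third}
2\eta''+\xi=0,
\end{equation}
where $\xi$ is the sum of at most two of the terms $\pm\xi_i$ of $2\eta''$.

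Choose two double patterns $\eta$, $\eta'$ which are not concentrated, with as many of them tied as possible. Normalize $\eta=\frac12\sum\xi_i$. We describe the other double patterns by their signs, two of which are positive.

Suppose that both are tied. Then we may assume $\xi_1=\xi_2=-\eta$, and $M$ is generated by $\eta$ and $\eta'$. Up to symmetry, $\eta'$ is $(-,-,+,+)$ or $(+,-,+,-)$. In the first case $\xi_3=\xi_4=-\eta'$, so $\eta-\eta'=-2\eta$ and $\eta+\eta'=-2\eta'$, whence $|M|\leq10$. In the second case $\xi_3=-\eta'$ and $\xi_4=\eta'$. Then $2(\eta+\eta')=2(\eta-\eta')=0$, whence $|M|\leq8$.

Suppose that only $\eta$ is tied. Then $\xi_1=\xi_2=-\eta$ and $\eta'=0$. If $\eta'=(+,+,-,-)$, then $3\eta=0$ and $\xi_3+\xi_4=\eta$. Modulo $\eta$, the pattern $\eta''=(+,-,+,-)$ equals $\xi_3=-\xi_4$, and \eqref{Third} gives $|M|\leq12$. If $\eta'=(+,-,+,-)$, then $\xi_3=\xi_4=2\eta$. The pattern $\eta''=(-,-,+,+)$ equals $3\eta$, and \eqref{Third} gives $|M|\leq10$.

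Suppose that no pattern is tied. Then $\eta=\eta'=0$, and we may assume $\xi_2=-\xi_1$ and $\xi_4=-\xi_3$. Every $\xi_i$ which does not share a block with a concentrated double pattern is zero. So we may assume $\xi_1=0$. Then $\eta''=(+,-,+,-)$ equals $\xi_3$, and \eqref{Third} gives $|M|\leq4$.
\end{proof}

\begin{lemma}
$G$ is admissible if $s\geq5$.
\end{lemma}
\begin{proof}
Any four of the $v_j$ have pattern frequencies $(2,1)$. Indeed, in the case $(3,0)$ their rational span contains a vector with three entries $\pm1$ and nine zeros, and a fifth $v_j$ cannot be orthogonal to it. At least four $v_j$ are constant on a given block, so all blocks have size at most two. Moreover $P_j\neq0$ for all $j$. Otherwise $v_j$ would be non-constant on every block, and four other vectors would be constant on six blocks of size two, giving only even frequencies.

Thus $R$ is a sum of copies of $A_1$, and each $v_j$ is non-orthogonal to at most three of them. Let $n_i$ be the number of $v_j$ which are non-orthogonal to exactly $i$ of them. Such a $v_j$ and its $i$ roots span a lattice of determinant $2^i(3-i/2)$, that is, $3$, $5$, $8$ or $12$. The lattice $T$ is the orthogonal sum of these lattices and some copies of $A_1$, and $|G|^2$ divides $\det T$. By Lemma~\ref{Euler},
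\[
n_1+2n_2+3n_3\leq\rk R\leq20-3s.
\]
In particular $s\leq6$.

In the discriminant groups of these summands, the classes of order five have representatives of norm $2/5$ or $3/5$. Those of order three have representatives of norm $1/3$ for $i=0$ and $2/3$ for $i=3$. Now $G\subset T^*/T$, and $L$ has minimal norm two.

If $5$ divides $|G|$, it follows that $n_1\geq4$. Then $s=5$, and $\det T$ divides $5^5$ or $2\cdot3\cdot5^4$. So $G\subset[5,5]$. If $3$ divides $|G|$, then $n_0+2n_3\geq6$, which leaves two possibilities. If $s=n_0=6$, then $\rk R\leq2$. A class of order two has a representative of norm at most one, so $G\subset[3,3,3]$. If $s=5$, $n_0=4$ and $n_3=1$, then $T^*/T$ has exponent six and order dividing $2^4\cdot3^5$, so $G\subset[6,6]$. Finally, if $G$ is a $2$-group, then $|G|^2\leq2^{3\rk R/2}\leq2^{15/2}$, so $|G|\leq8$.
\end{proof}

Theorem~\ref{Upper} is now proved.\hspace*{\fill}$\square$

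\section{Fibrations with prescribed torsion}

\begin{theorem}\label{Exist}
Every admissible group is the torsion subgroup of $\MW(f)$ for some fibred rational surface $f$ of genus two.
\end{theorem}

We prove this by six examples. The first two use the following observation. Suppose that $\rho=14$, and that $R$ and some of the $v_j$ already span a lattice of rank twelve. Then any further $v_i$ lies in $R\otimes\Q$, so it is non-constant on every $A$-block. By Lemma~\ref{Pair}, this is impossible if one of the given $v_j$ is non-constant on some $A$-block.

\begin{example}\label{ExTwo}
We reverse the analysis in Lemma~\ref{STwo}. Take $0\leq d\leq3$ and columns $(a_i,\epsilon_ib_i)$ which satisfy $\sum a_i=\sum b_i=6-d$ and \eqref{Constraint}. Put $m_i=\min(a_i,b_i)$. Choose pairwise non-proportional linear forms $l_i$ and a general constant $\mu$, and set $U'=\prod l_i^{a_i}$ and $V'=\mu\prod l_i^{b_i}$. Then $(V'-U')/\prod l_i^{m_i}$ is square-free and prime to the $l_i$. By \eqref{Constraint}, we can factor it as $hg_1g_2$ with $\deg h=d$ so that
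\[
P_1=hg_1\prod_{\epsilon_i=-1}l_i^{m_i},\qquad P_2=hg_2\prod_{\epsilon_i=1}l_i^{m_i}
\]
are cubics. The form
\[
q=P_1^2t^2+2h(U'+V')t+P_2^2
\]
is reduced, and $U=2hU'$, $V=2hV'$. So it has the given columns, and its $D$-blocks lie at the zeros of $h$. If $d\geq1$, then $s=2$ by Lemma~\ref{Pair}, and \eqref{Two} applies.

By \eqref{Unmixed}, unmixed columns with the various divisors $n$, $n'$ of $6-d$ give
\begin{align*}
d=1:&\quad[1],\ [5],\ [5,5];\\
d=2:&\quad[2],\ [4],\ [8],\ [2,4],\ [2,8],\ [4,8];\\
d=3:&\quad[2,2],\ [2,6],\ [6,6].
\end{align*}
Sixteen more groups are obtained from \eqref{Two} as follows.
\[
\begin{array}{c|l|c||c|l|c}
d&\text{columns}&G&d&\text{columns}&G\\\hline
0&(2,3),(4,-3)&[9]&1&(2,3),(3,-2)&[13]\\
0&(2,4),(4,-2)&[10]&1&(1,3),(4,-2)&[14]\\
0&(1,4),(5,-2)&[11]&1&(0,3),(5,-2)&[15]\\
0&(0,4),(6,-2)&[12]&1&(1,4),(4,-1)&[17]\\
0&(0,3),(6,-3)&[3,3]&1&(0,4),(5,-1)&[20]\\
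0&(0,6),(6,0)&[3,6]&2&(3,0),(0,3),(1,1)&[6]\\
1&(3,0),(0,3),(2,2)&[3]&2&(1,3),(3,-1)&[2,10]\\
1&(1,3),(2,-1),(2,-1)&[7]&2&(0,3),(4,-1)&[24]
\end{array}
\]
For $d=0$ we must still check that $s=2$. This follows from the observation above when a column is mixed. For $[3,6]$, take $U'=1$, $V'=x^6$ and $P_1=(x^2-1)(x-\omega)$, where $\omega$ is a primitive cube root of unity. A third cubic $P_3$ would vanish at both $x=0$ and $x=\infty$. But the double roots of $q(0,t)$ and $q(\infty,t)$ are $t=-\omega$ and $t=-1$, which are different.
\end{example}

\begin{example}
Let $l_1,l_2,l_3$ be pairwise non-proportional linear forms with sum zero, so that $l_1^3+l_2^3+l_3^3=3l_1l_2l_3$. Choose distinct $t_1,t_2,t_3$, put $P_j=(l_j^3-3l_1l_2l_3)/\lambda_j$, and define $q$ by $q(x,t_j)=P_j^2$. The four cubics $U_i$ in the proof of Lemma~\ref{SThree} are $2l_1^3$, $2l_2^3$, $2l_3^3$ and $-6l_1l_2l_3$. They are non-zero and have no common zero, so $q$ is reduced. The graph is a star, and the relations of $M$ are
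\[
3\sigma_1=3\sigma_2=3\sigma_3=\sigma_4,\qquad3\sigma_4=0,\qquad\textstyle\sum\sigma_i=0.
\]
They define $[3,9]$. There is no fourth split fibre by the observation above. Hence $G=[3,9]$.
\end{example}

\begin{example}
Let $d=4$ or $5$, and let $q'$ define a smooth curve of bidegree $(6-d,2)$. Its discriminant $\delta(x)$ is square-free of degree $12-2d$. Put $q=hq'$, where $h(x)$ is square-free of degree $d$. Every $q(x,t_0)$ is a non-zero sextic divisible by $h$, so it is not a square. Hence $s=0$.

If $h$ is prime to $\delta$, there are blocks of size one. So no half-integral vector lies in $R\otimes\Q$, and $G=(\Z/2\Z)^{d-1}$. If $\delta$ divides $h$, there are only $D$-blocks, and $G=L/R$ has order $2^d$. A zero of $\delta$ gives a block $D_3$, so the half-integral vectors have order four. We obtain $[2,2,2]$, $[2,2,2,2]$, $[2,2,4]$ and $[2,2,2,4]$.
\end{example}

In the last three examples we exhibit a subgroup and then apply Theorem~\ref{Upper}. Let $C$ be the generic fibre. Every non-zero point of its Jacobian is $D-K_C$ for a unique effective divisor $D$ of degree two.

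\begin{example}
Put $g=(x^3-x)t+2x^2-1$ and
\[
y^2=g^2-1=x(x^2-1)(tx+2)(tx^2+2x-t).
\]
This has the form \eqref{Cover}. The four rational Weierstrass points give a subgroup $[2,2,2]$. The divisor of $y-g$ is three times the difference of the two points at infinity. So $G$ contains $[2,2,6]$, and equality holds by Theorem~\ref{Upper}.
\end{example}

\begin{example}
Let $C$ be $y^2=\phi:=(x^3+1)^2+4t^3x^3$. With $u=tx$ it becomes the rational elliptic surface $y^2=4u^3+(x^3+1)^2$, so $X$ is rational. Suppose that $\phi=g^2+cH^3$, with a cubic $g$, a quadratic form $H$ and $c\in\C(t)$. Then the divisor $H=0$, $y=g$ gives a point of order three. Besides the definition of $\phi$, we have
\begin{align*}
\phi&=(x^3-1)^2+4(t^3+1)x^3,\\
(1+t)^2\phi&=-3(x-1)^2\big((t-1)(x^2+1)+(2t^2-t+1)x\big)^2\\
&\qquad+4(t^2-t+1)\big(x^2+(t-1)x+1\big)^3.
\end{align*}
The first two expressions give $(0,\pm1)+\infty_+-K_C$. These generate a group $[3,3]$ whose non-zero elements are represented by divisors lying over $x=0$ and $x=\infty$. The third point is not of this kind. So $G$ contains $[3,3,3]$, and equality holds by Theorem~\ref{Upper}.
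\end{example}

\begin{example}
The equation $y^2=u\big((u+1-2x^2)^2+4u\big)$ defines a sextic in $\PP(1,1,2,3)$ with only rational double points. Its minimal resolution $Y$ is a weak del Pezzo surface of degree one. The pencil $u=x^2+t(x^2+1)$ in $|-2K_Y|$ has the smooth generic member $y^2=h_1h_2h_3$, where
\[
h_1=(1+t)x^2+t,\qquad h_2=x^2+1,\qquad h_3=(1-t)^2x^2+t^2+6t+1.
\]
Blow up its four base points to get $f:X\to\PP^1$. Then $K_X+F$ is the pull-back of $-K_Y$, which is nef. So $f$ is relatively minimal, and $\rho=13$. We have
\begin{align*}
h_2h_3&=4h_1+\big((t-1)x^2+t+1\big)^2,\\
h_1h_3&=h_2\big((1-t)x-\sqrt8\,t\big)^2+t\big((1-t)h_2+\sqrt8\,x\big)^2.
\end{align*}
If $y^2=h(hA^2+cB^2)$, the function $y-hA$ shows that the divisor $B=0$, $y=hA$ gives a half of the $2$-torsion point defined by $h$. So the points defined by $h_1$ and $h_2$ are both divisible by two, and $G$ contains $[4,4]$. Since $\rho=13$, Theorem~\ref{Upper} gives $G=[4,4]$.
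\end{example}

All thirty-six groups have now been realized. This proves Theorem~\ref{Exist}, and with it Theorem~\ref{Main}.\hspace*{\fill}$\square$

\begin{remark}
In Example~\ref{ExTwo} we have $q=(P_1t+P_2)^2+2Ut=(P_1t-P_2)^2+2Vt$. Producing torsion from two such expressions of one sextic is the method of Flynn \cite{Fl} and Lepr\'evost \cite{Le}, and we make no claim that the individual families are new. For instance, the entry $[11]$ includes Flynn's family
\[
y^2=(x-1)^2t^2+2(x^4+x)t+x^2(x^2+x+1)^2.
\]
\end{remark}

\begin{remark}\label{NoSection}
We have avoided using a section of $f$ because there need not be one, contrary to \cite[Proposition~4.1]{Ki1}. The argument given there yields only a divisor of degree one on the generic fibre. Consider $y^2=t+t^3x^6$. With $u=tx^3$ and $v=xy$ we have $xv^2=u(1+u^2)$, so the total space is rational. For $x\in\C((t))$, the two terms $t$ and $t^3x^6$ have different odd valuations or the second is zero, and the leading coefficient $t^3$ is not a square. So the curve has no point even over $\C((t))$. From \cite{Ki1} we have used only the class of $F$ for $\rho=13$, which does not depend on that proposition.
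\end{remark}

\end{document}
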